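# Hotelling's $T^2$ in growing dimension: sharp Berry–Esseen and Cramér bounds under third moments

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove Berry–Esseen and Cramér-type bounds for Hotelling's statistic with constants that do not depend on the dimension $d$. We assume only third moments of one-dimensional marginals, and the coordinates may be arbitrarily dependent. When these moments are bounded and $d=o(n)$, we give a necessary and sufficient condition for Hotelling's test to be asymptotically valid. It is valid for all such laws exactly when $d=o(n^{2/3})$. We also determine the optimal rate and the exact moderate deviation zone, which has three regimes.

## 1. Introduction and results

Let $X,X_1,\dots,X_n$ be i.i.d. in $\mathbb R^d$ with mean zero and nonsingular covariance. By linear invariance we take $\mathbb EXX^\top=I$. Let $H$ be the orthogonal projection of $\mathbb R^n$ onto the column space of the $n\times d$ data matrix, and put
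$$U^2=\mathbf 1^\top H\mathbf 1=\Big(\sum X_i\Big)^{\!\top}\Big(\sum X_iX_i^\top\Big)^{+}\Big(\sum X_i\Big).$$
When the sample covariance is nonsingular, Hotelling's statistic is $T^2=(n-1)U^2/(n-U^2)$. Write $G$, $\bar G$ and $g$ for the distribution function, tail and density of $\chi_d^2$.

### Previous work

For $d=1$, the Berry–Esseen bound is due to Bentkus and Götze [1], and the Cramér-type bound to Jing, Shao and Wang [2].

For fixed $d$, Liu and Shao [3] proved that $\mathbb P(T^2\ge x^2)/\bar G(x^2)\to1$ for $x=o(n^{1/6})$ under $3+\delta$ moments. Jing, Liu, Wang and Zhou [4] reduced this to three moments. Liu, Shao, Shi and Xu [5] obtained the relative error $C_d(1+x)^3\mathbb E|X|^3/\sqrt n$, with an unspecified constant $C_d$. They also treat lower moments, non-identical laws and two samples, which we do not consider.

For growing $d$, the strongest limit theorems we know assume i.i.d. coordinates [6, 7] or symmetry [8]. For the related empirical likelihood ratio, [9, 10] give sufficient conditions with $d=o(n^{1/2})$ or slower. We know of no earlier optimal rate or Cramér-type theorem for $T^2$ in growing dimension, and no criterion for validity with general dependent coordinates.

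### New results

Define
$$L=\sup_{|u|=1}\mathbb E|\langle u,X\rangle|^3,\qquad \lambda=n\,\big|\mathbb E[H_{11}X_1]\big|^2,\qquad \mathcal K=\sup_t|\mathbb P(U^2\le t)-G(t)|.$$
Thus $\lambda$ measures the covariance between an observation and its leverage. Unless stated otherwise, $c$, $C$ and the constants in $\lesssim$, $\asymp$ and $O(\cdot)$ are positive and **absolute**.

**Theorem 1.** For all $n$ and $d$,
$$c\min\Big\{1,\frac{\lambda}{\sqrt d}\Big\}-CL\sqrt{\frac dn}\ \le\ \mathcal K\ \le\ C\Big(\frac\lambda{\sqrt d}+L\sqrt{\frac dn}\Big).$$

**Theorem 2.** Let $t\ge0$ and $x=(\sqrt t-\sqrt d)_+$. If $L(\sqrt d+x)\le c\sqrt n$ and $\lambda\le c\sqrt d$, then
$$\left|\log\frac{\mathbb P(U^2\ge t)}{\bar G(t)}\right|\le C\left(\frac{L(1+x)^2(\sqrt d+x)}{\sqrt n}+\frac{(1+x)\lambda}{\sqrt d}\right).$$

**Proposition 3.** Suppose $L^2d\le cn$. Then $\lambda\le CL^2d^2/n$. If $X$ is symmetric, has independent coordinates, or is log-concave, then $\lambda\le CL^2d^{3/2}/n$. In these three cases $\lambda$ may therefore be dropped from Theorems 1 and 2.

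Let $\hat p$ be the $p$-value of Hotelling's classical $F$-test, with $\hat p=1$ if the sample covariance is singular.

**Corollary 4.** If $L^2d/n\to0$, then $\hat p$ is asymptotically uniform if and only if $\lambda=o(\sqrt d)$. Moreover, let $0<\alpha\le1/2$ and $\ell=\log(1/\alpha)$. If $L^2(d+\ell)\le cn$ and $\lambda\le c\sqrt d$, then
$$\Big|\log\frac{\mathbb P(\hat p\le\alpha)}\alpha\Big|\le C\Big(L\ell\sqrt{\frac{d+\ell}n}+\lambda\sqrt{\frac\ell d}\Big).$$

Let $\mathcal P_d(M)$ be the class of centered laws on $\mathbb R^d$ with covariance $I$ and $L\le M$.

**Theorem 5 (sharpness).**

(a) For $M\ge C$ and $d\le cn$, with constants depending only on $M$,
$$\sup_{\mathcal P_d(M)}\mathcal K\asymp\min\{1,\ \sqrt{d/n}+d^{3/2}/n\}.$$

(b) Let $d=d_n=o(n)$ and $x_n\ge1$. The convergence
$$\sup_{\mathcal P_d(M)}\ \sup_{0\le t\le(\sqrt d+x_n)^2}\Big|\frac{\mathbb P(U^2\ge t)}{\bar G(t)}-1\Big|\to0$$
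holds for every fixed $M$ if and only if
$$x_n=o\big(\min\{n^{1/6},\ (n/d)^{1/4},\ n/d^{3/2}\}\big).$$

So the classical zone $n^{1/6}$ persists up to $d=n^{1/3}$. It is $(n/d)^{1/4}$ up to $d=n^{3/5}$, and then $n/d^{3/2}$ until it closes at $d=n^{2/3}$. The last exponent also appears in Portnoy's version of Wilks' theorem for exponential families [11].

**Method.** Under our assumptions the sample covariance need not be close to $I$, and we use only a lower bound on it. Leaving out two observations gives an exact Stein identity with a nonnegative drift of size $\lambda$. We bound its remainder locally, and then compare tail ratios at neighbouring thresholds. We borrow the use of a ridge from [4]. A chi-square Stein equation is used for fixed $d$ in [5], and a positivity property related to our drift appears in [12]. The standard concentration inequalities we use are in [13].

## 2. Preliminaries

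Put $\gamma=L/\sqrt n$ and $\xi_i=X_i/\sqrt n$. In Sections 2–6 we assume that $\gamma\sqrt d$ is below a small absolute constant; otherwise Theorem 1 is trivial. The symbol $\omega$ denotes any quantity bounded by $Ce^{-c/\gamma^2}$. It absorbs fixed powers of $1/\gamma$ and $d$.

We repeatedly use Hölder's inequality together with
$$n\mathbb E\langle u,\xi_1\rangle^2=|u|^2,\quad n\mathbb E|\langle u,\xi_1\rangle|^3\le\gamma|u|^3,\quad n\mathbb E|\xi_1|^3\le\gamma d^{3/2},\quad n^{-1}\le\gamma^2.\tag{1}$$
The third bound is Minkowski's inequality in $L^{3/2}$.

For $m\in\{n-2,n-1,n\}$ define
$$S_m=\sum_{i\le m}\xi_i,\quad A_m=\sum_{i\le m}\xi_i\xi_i^\top,\quad B_m=(A_m+\gamma I)^{-1},\quad \beta_m=B_mS_m,\quad W_m=\langle S_m,\beta_m\rangle.$$
Note that $0\le W_m\le m$. The good event is
$$\mathcal G_m=\{A_m\succeq I/2,\ W_m\le(10\gamma)^{-2}\}.$$

**Lemma 6.** For each fixed $k\ge0$, $\mathbb E[W_m^k;\mathcal G_m^c]=\omega$ and $\mathbb EW_m^k\lesssim d^k$, with constants depending only on $k$.

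*Proof.* Let $\phi(y)=\min\{y^2,(8\gamma)^2\}$. By (1), $m\mathbb E\phi(\langle u,\xi_1\rangle)\ge3/4$ for unit $u$. Symmetrization and contraction give
$$\mathbb E\sup_{|u|=1}\Big|\sum_{i\le m}\big(\phi(\langle u,\xi_i\rangle)-\mathbb E\phi(\langle u,\xi_i\rangle)\big)\Big|\le C\gamma\sqrt d\le\tfrac1{16}.$$
The summands and their total variance are bounded by $64\gamma^2$. By Talagrand's inequality, the supremum exceeds $1/4$ with probability $\omega$. Hence $\mathbb P(A_m\not\succeq I/2)=\omega$.

Next we use the method of mixtures [14]. Since $e^{y-y^2/2}\le1+y+y^2/2$,
$$\mathbb E\exp\{\langle\theta,S_m\rangle-\theta^\top(A_m+I)\theta/2\}\le1.$$
Integrating over $\theta\sim N(0,I)$ gives $\mathbb E[\det(A_m+2I)^{-1/2}e^{W^\circ/2}]\le1$, where $W^\circ=S_m^\top(A_m+2I)^{-1}S_m$. Also
$$\mathbb E\det(A_m+2I)\le2^d\,\mathbb E\prod_i(1+|\xi_i|^2/2)\le2^de^{d/2}.$$
By Cauchy–Schwarz, $\mathbb Ee^{W^\circ/4}\le e^d$. Finally $W_m\le(1+2\|B_m\|)W^\circ$, where $\|B_m\|\le1/\gamma$ always and $\|B_m\|\le2$ if $A_m\succeq I/2$. The claims follow. ∎

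**Adding one observation.** Fix $m\in\{n-2,n-1\}$. Drop the index $m$, write $\xi=\xi_{m+1}$, and mark quantities at time $m+1$ by $+$. Let $\mathbb E_m$ and $\mathbb P_m$ denote conditioning on $\xi_1,\dots,\xi_m$. Set
$$a=\langle\beta,\xi\rangle,\quad h=\xi^\top B\xi,\quad p=\frac h{1+h},\quad z=\frac a{1+h},\quad y=p+z,\quad q=|a|^3+h^{3/2}.$$
The Sherman–Morrison formula gives
$$B^+\xi=\frac{B\xi}{1+h},\qquad\beta^+-\beta=\frac{1-a}{1+h}B\xi,\qquad p=\xi^\top B^+\xi,\qquad y=\langle\beta^+,\xi\rangle,$$
$$D:=W^+-W=p+2z-az=1-\frac{(1-a)^2}{1+h}\le1.$$
In particular,
$$|zD-2y^2|=|3pz+2p^2+az^2|\lesssim q,\qquad y^2\le pW^+.\tag{2}$$
On $\mathcal G_m$ we have
$$|\beta|^2\le2W,\quad\gamma|\beta|\le1,\quad h\le2|\xi|^2,\quad p\le|\xi|,\quad n\mathbb E_mq\lesssim\gamma(W+d)^{3/2}.\tag{3}$$

If $|a|\le1/3$ then $|D|\le1$. On $\mathcal G_m$, therefore,
$$\mathbb P_m(|D|>1)\le18\gamma^2W\le1/2.\tag{4}$$
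Hence, for nondecreasing $\phi\ge0$ bounded by a fixed polynomial in its argument and $1/\gamma$,
$$\mathbb E\phi(W_m)\le4\,\mathbb E\phi(W_n+n-m)+\omega.\tag{5}$$

For a deterministic matrix $B\succeq0$ define
$$Z(B)=n\,\mathbb E\frac{\xi_1}{1+\xi_1^\top B\xi_1},$$
and put $Z_m=Z(B_m)$. Using $\mathbb E\xi_1=0$, (1), and $B-B^+=B\xi\xi^\top B/(1+h)$, we get
$$|Z|\le\gamma d\|B\|,\qquad|Z^+-Z|\le\frac{\gamma|B\xi|^2}{1+h}\le\gamma\|B\|p.\tag{6}$$

**Exceptional events.** Each error integrand below that carries a factor $n$ is dominated by terms quadratic or cubic in $|\xi|$, with coefficients polynomial in $W$ and $1/\gamma$. By (1) and Lemma 6, $\mathcal G_m^c$ contributes only $\omega$ to its expectation, with no remaining factor $n$. We therefore make conditional estimates on $\mathcal G_m$ without further comment.

## 3. The Stein identity

Let $f$ be Lipschitz on $[0,\infty)$, with a specified bounded version of $f'$. Put
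$$e(f)=\mathbb E[(W_n-d)f(W_n)-2W_nf'(W_n)].$$
We have the three identities
$$\sum_i\langle\beta_n,\xi_i\rangle=W_n,\quad\sum_i\langle\beta_n,\xi_i\rangle^2=W_n-\gamma|\beta_n|^2,\quad\sum_i\xi_i^\top B_n\xi_i=d-\gamma\operatorname{tr}B_n.$$
Take $m=n-1$. For any symmetric function $\Phi$ of the sample, exchangeability gives
$$n\mathbb E[z\Phi]=\mathbb E[(W_n-d+\gamma\operatorname{tr}B_n)\Phi],\qquad n\mathbb E[y^2\Phi]=\mathbb E[(W_n-\gamma|\beta_n|^2)\Phi].\tag{7}$$
Moreover $n\mathbb E[zf(W)]=\mathbb E[\langle Z_{n-1},\beta_{n-1}\rangle f(W_{n-1})]$. By exchangeability again, now with $m=n-2$, this equals
$$(n-1)\,\mathbb E\Big[\frac{\langle Z^+,B\xi\rangle}{1+h}f(W^+)\Big].$$

Write $\bar\phi=\int_0^1\phi(W+\theta D)\,d\theta$, so that $f(W^+)-f(W)=D\,\overline{f'}$. Combining these formulas gives the exact identity
$$e(f)=\mathbb E[\Gamma f(W_{n-2})]+R_0(f)+R_1(f'),\qquad\Gamma=\tfrac{n-1}n\langle Z_{n-2},B_{n-2}Z_{n-2}\rangle\ge0,\tag{8}$$
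where
$$R_0(f)=(n-1)\mathbb E\Big[\frac{\langle Z^+-Z,B\xi\rangle}{1+h}f(W^+)\Big]_{m=n-2}-\gamma\mathbb E[\operatorname{tr}B_n\,f(W_n)],$$
$$R_1(\phi)=n\mathbb E\big[zD\bar\phi-2y^2\phi(W^+)\big]_{m=n-1}+(n-1)\mathbb E\Big[\frac{\langle BZ,\xi\rangle}{1+h}D\bar\phi\Big]_{m=n-2}-2\gamma\mathbb E[|\beta_n|^2\phi(W_n)].$$

Suppose $|f|\le f^*$, where $f^*$ is nondecreasing and $f^*(w)\le C(1+w)$. By (6), $n\mathbb E_m|\langle Z^+-Z,B\xi\rangle|\lesssim\gamma^2d^{3/2}\le\gamma d$. With $D\le1$ and (5), this gives
$$|R_0(f)|\lesssim\gamma d\,\mathbb Ef^*(W_n+3)+\omega.\tag{9}$$

The main estimate concerns $R_1$. Define
$$\bar F(t)=\mathbb P(W_n>t),\qquad\kappa=\sup_t|\bar F(t)-\bar G(t)|,\qquad\mathcal T(t)=\mathbb E[(W_n+d)^{3/2};W_n>t].$$

**Proposition 7.**

(i) For all real $v$, $\ |R_1(1_{(v,\infty)})|\lesssim\gamma\mathcal T(v-10)+\omega\lesssim\gamma d^{3/2}$.

(ii) If $d\ge2$ and $v\ge0$, then $\ |R_1(1_{[0,v]})|\lesssim\gamma\sqrt d\,(v+\gamma d^{3/2}+d\kappa)$.

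*Proof.* **Step 1: reduction to crossings.** Let $\phi$ be either indicator. By (2) and $p^2\le h^{3/2}$,
$$|zD\bar\phi-2y^2\phi(W^+)|\lesssim q+a^21\{|a|\le1,\ |W-v|\le|D|\}.\tag{10}$$
The last term can be omitted if $v<0$. Since $|D|\le|\xi|+2|a|+a^2$, (3) and (6) give
$$n\mathbb E_m|\langle BZ,\xi\rangle D|\lesssim\gamma d\sqrt{W+d}.\tag{11}$$
The third integrand in $R_1$ is at most $4\gamma W_n\phi(W_n)$ on $\mathcal G_n$.

If $|a|\le1$, then $|D|\le\min\{4,3|a|+|\xi|\}$. So we need to bound, for $v\ge0$, $0<\tau\le4$ and $m=n-1$,
$$Q=n\mathbb E\big[a^2;\ |a|\le1,\ |W-v|\le\min\{\tau,3|a|+|\xi|\},\ \mathcal G_m\big].$$

**Step 2: a crossing inequality.** We use a monotone test function, as in the randomized concentration inequalities of Chen and Shao [15]. Here it also depends on the direction of $\beta$.

We may assume $v\le(10\gamma)^{-2}+4$, since otherwise $Q=0$. Put $r^2=8(v+d)$ and $\epsilon=4\gamma r\le2$. On the event defining $Q$ we have $|\beta|\le r$. For $|u|\le1$ and real $w$, let
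$$\delta(u)=\min\{\tau,\,3r|\langle u,\xi_1\rangle|+|\xi_1|\},\qquad\psi(w,u)=n\mathbb E\big[\langle u,\xi_1\rangle^2;\ |w-v|\le\delta(u)\big],$$
$$\Phi_0(w,u)=n\mathbb E\Big[\langle u,\xi_1\rangle^2\int_{-\infty}^w1\{|w'-v|\le\delta(u)+\epsilon\}\,dw'\Big].$$
Let $\Phi$ be either $\Phi_0$ or $\Phi_0-\Phi_0(\infty,u)$. By (1), $\Phi$ is nondecreasing and $1$-Lipschitz in $w$, and $|\Phi|\lesssim\gamma r$. It is also $C\gamma r$-Lipschitz in $u$. Indeed, the derivative of the integrand in a unit direction $u'$ is at most
$$4|\langle u,\xi_1\rangle\langle u',\xi_1\rangle|(\delta(u)+\epsilon)+6r\langle u,\xi_1\rangle^2|\langle u',\xi_1\rangle|.$$

Now take $u=\beta/|\beta|$, with $0/0=0$, and put $\hat a=a1\{|a|\le1\}$. The variable $a\{\Phi(W+2\hat a,u)-\Phi(W,u)\}$ is nonnegative. It is at least $2a^2\psi(W,u)$ when $|a|\le\epsilon/2$. If $|\beta|\le r$, then
$$n\mathbb E_m[a^2;|a|\le\epsilon/2]\ge|\beta|^2-2\gamma|\beta|^3/\epsilon\ge|\beta|^2/2.$$
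Since $\mathbb E_ma=0$, it follows that
$$Q\le\mathbb E[|\beta|^2\psi(W,u);|\beta|\le r]\le n\mathbb E[a\Phi(W+2\hat a,u)].$$

Write $a\Phi(W+2\hat a,u)=z\Phi(W^+,u^+)+\Xi$, where
$$\Xi=ap\,\Phi(W^+,u^+)+a\{\Phi(W+2\hat a,u)-\Phi(W^+,u^+)\}.$$
By (7) and $0\le\gamma\operatorname{tr}B_n\le d$,
$$Q\le\mathbb E[(W_n+d)|\Phi(W_n,u^+)|]+n\mathbb E|\Xi|.\tag{12}$$
Considering $|a|\le1$ and $|a|>1$ separately shows that $|a||D-2\hat a|\lesssim q$. Also $|\beta||u^+-u|\le2|\beta^+-\beta|\le4|\xi|(1+|a|)$. Thus
$$|\Xi|\lesssim\gamma r|a||\xi|+q+\gamma r|\langle u,\xi\rangle||\xi|(1+|a|).$$
This bound and $|\Phi|\lesssim\gamma r$ give, respectively,
$$n\mathbb E_m|\Xi|\lesssim\gamma(r^2+W)^{3/2},\qquad|\Xi|\lesssim\gamma r|a|.\tag{13}$$

**Step 3: proof of (i).** Take $\tau=4$ and $\Phi=\Phi_0$, which vanishes for $w\le v-6$. Then $\Xi=0$ unless $W>v-8$, and in that case $r^2\lesssim W+d$. By (12), (13) and (5), $Q\lesssim\gamma\mathcal T(v-10)+\omega$.

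The first two integrands in $R_1$ vanish unless $W>v-1$. So (3), (5), (10) and (11) give the same bound for the remaining terms. The last inequality in (i) follows from Lemma 6.

**Step 4: proof of (ii).** For $v>d$, use (i). Otherwise put $s=v+\gamma d^{3/2}\le2d$ and $\pi=s/d+\kappa$. We must prove the bound $C\gamma d^{3/2}\pi$, which absorbs $\omega$.

*Small values of $W$.* For $d\ge2$, Chernoff's bound gives $G(w)\le ew/d$. If $w\ge s$ and $W\le w$, then
$$\mathbb E_mD_+\le2\gamma^2d+3\gamma\sqrt w\le5w.$$
Hence $\mathbb P(W_m\le w)\le2\mathbb P(W_{m+1}\le11w)+\omega$. For $n-2\le m\le n$ we obtain the first bound below, and the second follows by integration:
$$\mathbb P(W_m\le w)\lesssim\frac wd+\kappa\quad(w\ge s),\qquad\mathbb E(W_m\vee s)^{-1/2}\lesssim\frac1{\sqrt d}+\frac\kappa{\sqrt s}.\tag{14}$$

*Large downward jumps.* Let $J=\{W>2s,\ |a|\ge\min(W,\sqrt W)/6\}$. If $W>2s$ and $J$ fails, then $W^+$ and $W+2\hat a$ both exceed $W/2$.

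On $J$, the quantity $|a|+p$ is at most $C(|a|+|\xi|)a^2/W$ if $W\ge1$. It is at most $C(|a|^3/W^2+h|a|/W)$ if $W<1$. Thus
$$n\mathbb E_m[|a|+p;J]\lesssim\gamma\big(\sqrt{W+d}+d\,(W\vee s)^{-1/2}\big).$$
By (14),
$$s\,n\mathbb E[|a|+p;J\cap\mathcal G_m]\lesssim\gamma s\sqrt d+\gamma d\kappa\sqrt s\lesssim\gamma d^{3/2}\pi.\tag{15}$$
Similarly, $1_J\le36a^2/\min(W,W^2)$ gives
$$s\,n\mathbb E_m[|\langle BZ,\xi\rangle|;J]\lesssim\gamma^2d(s+1)\lesssim\gamma s\sqrt d.\tag{16}$$

*The terms of $R_1$.* On $\{W>2s\}$ we have $|D\bar\phi|\le s1_J$ and, by (2), $y^2\phi(W^+)\le sp1_J$. So (15) and (16) control the first two terms of $R_1$ on this event.

On $\{W\le2s\}$, (10), (11) and (14) bound them by $C\gamma d^{3/2}\pi+CQ$, with $\tau=\min(4,2s)$. The third term is $O(\gamma s)$.

To bound $Q$, take $\Phi=\Phi_0-\Phi_0(\infty,u)$. Since $\epsilon\le16s$, it vanishes for $w\ge20s$. By (13) and (14), the first term of (12) is $O(\gamma d^{3/2}\pi)$, and so is the part of the second term where $W\le40s$. Where $W>40s$, we have $|\Xi|\lesssim s|a|1_J$, and (15) applies. ∎

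## 4. The drift

Put $\vartheta=(\gamma\sqrt d)^3$.

**Lemma 8.** We have $\mathbb E\Gamma\lesssim\lambda+\vartheta$ and $\mathbb P(\Gamma\ge c\lambda-C\vartheta)\ge3/4$. For $k\ge1$,
$$\mathbb P\{\Gamma>C(\lambda+\vartheta k+\gamma^2k^2)\}\le2e^{-k}+\omega.$$

*Proof.* Let $\mu(\xi)=\min(1,|\xi|^2)$, so that $\gamma^2n\mathbb E\mu(\xi)^2\le\vartheta$. By (6),
$$|Z^+-Z|\le4\gamma\mu(\xi)\quad\text{whenever }A\succeq I/2.\tag{17}$$
Thus $n\mathbb E|Z_{n-1}-Z_{n-2}|^2\lesssim\vartheta$. With $\nu=\mathbb EZ_{n-1}$, the Efron–Stein inequality then gives
$$\mathbb E|Z_{n-2}-\nu|^2\lesssim\vartheta.\tag{18}$$

With $m=n-1$, we have $\nu=-n\mathbb E[p\xi]$ and $\sqrt\lambda=|n\mathbb E[H_{nn}\xi]|$. Always $p\le H_{nn}$, and on $\mathcal G_m$ we have $H_{nn}\le(1+2\gamma)p$. Also $n\mathbb EH_{nn}^2\le d$. So for unit $u$,
$$n\mathbb E[|\langle u,\xi\rangle|(H_{nn}-p)]\le4\gamma^2d+\sqrt{d\,\mathbb P(\mathcal G_m^c)}.$$
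Therefore
$$\big||\nu|-\sqrt\lambda\big|\lesssim\sqrt\vartheta.\tag{19}$$
The bound on $\mathbb E\Gamma$ follows from (18) and (19).

Let $B=B_{n-2}$. We have $|\nu|^4\le\langle\nu,B\nu\rangle\langle\nu,B^{-1}\nu\rangle$ and $\mathbb E\langle\nu,B^{-1}\nu\rangle\le2|\nu|^2$. Hence $\langle\nu,B\nu\rangle\ge|\nu|^2/20$ with probability at least $0.9$. Together with (18), (19) and Lemma 6, this gives the second claim.

For the last claim, take two samples $(\xi_i)$ and $(\xi_i')$ of size $n-2$, both with $A\succeq I/2$. Add to each the points of the other at which they differ. The enlarged samples coincide, so by (17) the two values of $|Z_{n-2}|$ differ by at most
$$4\gamma\sum_{i:\,\xi_i\ne\xi_i'}(\mu(\xi_i)+\mu(\xi_i')).$$
This expression is a metric. As in [16], McShane's formula extends $|Z_{n-2}|$ to a universally measurable function $\Theta$ that is $1$-Lipschitz on all samples.

The Doob martingale differences of $\Theta$ are bounded by $4\gamma(\mu(\xi_i)+\mathbb E\mu(\xi_i))\le8\gamma$. Their conditional variances sum to $O(\vartheta)$. Bernstein's martingale inequality gives
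$$\mathbb P\{|\Theta-\mathbb E\Theta|>C(\sqrt{\vartheta k}+\gamma k)\}\le2e^{-k}.$$
Since $\Theta=|Z_{n-2}|$ on $\mathcal G_{n-2}$, (18) and Chebyshev's inequality show that $|\mathbb E\Theta-|\nu||\lesssim\sqrt\vartheta$. Now use (19). ∎

**Proof of Proposition 3.** By (19),
$$\lambda\lesssim\sup_{0\preceq B\preceq2I}|Z(B)|^2+\vartheta.$$
The general bound follows from (6). For symmetric laws, $\lambda=0$ by its definition.

For the other two cases, subtract the constant $(1+\operatorname{tr}B/n)^{-1}$ from the weight defining $Z(B)$. Hölder's inequality gives
$$|Z(B)|\le n^{-1/2}L^{1/3}\|X^\top BX-\operatorname{tr}B\|_{L^{3/2}}.$$
For independent coordinates, the off-diagonal part has $L^2$ norm $O(\sqrt d)$. The diagonal part has $L^{3/2}$ norm $O((Ld)^{2/3})$ by the von Bahr–Esseen inequality. An isotropic log-concave law has Poincaré constant $O(\sqrt d)$ [17], so the norm is then $O(d^{3/4})$. In both cases $|Z(B)|\lesssim\gamma d^{3/4}$. ∎

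## 5. Proof of Theorem 1

**The Stein equation.** Put
$$M_-(w)=\frac{G(w)}{2wg(w)}=\frac12\int_0^1v^{d/2-1}e^{w(1-v)/2}dv,\qquad M_+(w)=\frac{\bar G(w)}{2wg(w)}=\frac12\int_1^\infty v^{d/2-1}e^{w(1-v)/2}dv.$$
Both functions are convex. The first increases, and the second decreases to zero. The integrand is bounded below for $|v-1|\le\frac12(|w-d|+\sqrt d)^{-1}$, so
$$M_\pm(w)\gtrsim(|w-d|+\sqrt d)^{-1}.\tag{20}$$

By Stirling's formula, $\sup_wwg(w)=dg(d)\asymp\sqrt d$. Hence $M_\pm(d)\asymp d^{-1/2}$ and $G(d),\bar G(d)\ge c$. Also $2wg(w)=\int_w^\infty(v-d)g(v)\,dv\ge(w-d)\bar G(w)$. With $b(w)=w-d+\sqrt d$, we conclude that
$$M_+(w)\asymp\frac1{b(w)},\qquad\frac{g(w)}{\bar G(w)}\asymp\frac{b(w)}w\qquad(w\ge d).\tag{21}$$

For $t>0$, let $f_t=\bar G(t)M_-$ on $[0,t]$ and $f_t=G(t)M_+$ on $(t,\infty)$. This function is continuous. Taking $f_t'$ left-continuous, we have
$$(w-d)f_t(w)-2wf_t'(w)=1\{w>t\}-\bar G(t),$$
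so $e(f_t)=\bar F(t)-\bar G(t)$. The derivative $f_t'$ is positive and increasing up to $t$, jumps by $-1/(2t)$ there, and then increases to zero. Therefore
$$0\le f_t\le f_t(t)\lesssim d^{-1/2},\qquad\int|df_t'|\le\frac1t,\qquad\int v\,|df_t'|(v)\le1+f_t(t)\lesssim1.\tag{22}$$

By Fubini's theorem, $R_1(f_t')=-\int R_1(1_{[0,v]})\,df_t'(v)$. So (8), (9) and Proposition 7(i) give, for every $d\ge1$,
$$\bar F(t)-\bar G(t)=\mathbb E[\Gamma f_t(W_{n-2})]+O(\gamma\sqrt d)\qquad(t\ge d/2).\tag{23}$$

**Removing the ridge.** Always $W_n\le U^2$, and on $\mathcal G_n$ we have $U^2\le(1+2\gamma)W_n$. For $t>0$, therefore,
$$\bar F(t)\le\mathbb P(U^2\ge t)\le\bar F\big(t/(1+3\gamma)\big)+\omega.\tag{24}$$
Since $wg(w)\lesssim\sqrt d$, this gives $|\mathcal K-\kappa|\lesssim\gamma\sqrt d$.

**Upper bound.** For $d=1$, the Kolmogorov distance between $\sum X_i/(\sum X_i^2)^{1/2}$ and $N(0,1)$ is at most $C\gamma$ [1], which suffices.

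Let $d\ge2$ and $t_*=K\gamma d^{3/2}$ with $K\ge1$. For $t\ge t_*$, (8), (9), (22), Proposition 7(ii) and Lemma 8 give
$$|\bar F(t)-\bar G(t)|\le C(\lambda/\sqrt d+\gamma\sqrt d+\kappa/K).$$
By monotonicity, the same bound holds for $t<t_*$ after adding $G(t_*)\le eK\gamma\sqrt d$. Take the supremum over $t$ and choose $K=2C$. This gives $\kappa\lesssim\lambda/\sqrt d+\gamma\sqrt d$.

**Lower bound.** We may assume $\kappa\le0.01$. Chebyshev's inequality for $\chi_d^2$ gives $\mathbb P(|W_n-d|>10\sqrt d)\le0.04$. By (4) and Lemma 6, $\mathbb P(|W_n-W_{n-2}|>2)\lesssim\gamma^2d$.

Thus $|W_{n-2}-d|\le12\sqrt d$ with probability at least $3/4$. On this event $f_d(W_{n-2})\gtrsim d^{-1/2}$, by (20). Since $\Gamma\ge0$ and $f_d\ge0$, Lemma 8 and (23) at $t=d$ give $\kappa\ge c\lambda/\sqrt d-C\gamma\sqrt d$. ∎

## 6. Proofs of Theorem 2 and Corollary 4

Let $\rho=\bar F/\bar G$. For $d\le s\le\gamma^{-2}$ put
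$$\sigma(s)=\frac s{b(s)}\ge1,\qquad\eta(s)=\gamma\sqrt s+\frac\lambda{b(s)},\qquad k(s)=\frac{b(s)}{(\gamma\sqrt s)^{1/2}}\le\gamma^{-2}.$$
By (21) and $\bar G(d)\ge c$,
$$\bar G(s-10)\asymp\bar G(s)\asymp\bar G(s+10\sigma(s)).\tag{25}$$

**Step 1: overshoot.** Let $Y=(W_n-s)_+$. Then
$$\mathcal T(s-10)\lesssim s^{3/2}\bar F(s-10)+s^{-1/2}\mathbb EY^2.$$
Apply (8) to $f(w)=(w-s)_+$. On $\mathcal G_{n-2}$, (6) gives $\Gamma\le8\gamma^2d^2\le d$. So (5), (9) and Proposition 7(i) yield
$$\mathbb EY^2\le2\mathbb E[W_n;W_n>s]+e(f)\lesssim s\bar F(s-10)+s\,\mathbb EY+\gamma\,\mathbb EY^2+\omega.$$
Now $\mathbb EY\le(\bar F(s)\,\mathbb EY^2)^{1/2}$ and $\gamma$ is small, so $\mathbb EY^2\lesssim s^2\bar F(s-10)+\omega$. Hence
$$\mathcal T(s-10)\lesssim s^{3/2}\bar F(s-10)+\omega.\tag{26}$$

**Step 2: neighbouring thresholds.** For $s\le s'\le s+10\sigma(s)$, let
$$f=f_{s'}-\frac{\bar G(s')}{\bar G(s)}f_s.$$
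Then $e(f)=\bar G(s')(\rho(s')-\rho(s))$. The function $f$ vanishes on $[0,s]$. Moreover $|f|\lesssim1/b(s)$ and $\int|df'|\le2/s$.

Write $f'=\int_{[s,\infty)}1_{(v,\infty)}\,df'(v)$. By (9), Proposition 7(i) and (26),
$$|R_0(f)|+|R_1(f')|\lesssim\gamma\sqrt s\,\bar F(s-10)+\omega.$$
For $k=k(s)$ we have $\vartheta k+\gamma^2k^2\le2\gamma\sqrt s\,b(s)$. Use Lemma 8 and (5), together with $\Gamma\le d\le b(s)^2$ on $\mathcal G_{n-2}$. This gives
$$\mathbb E[\Gamma|f(W_{n-2})|]\lesssim\eta(s)\bar F(s-10)+b(s)e^{-k}+\omega.$$
Since $b(s)\le k\le\gamma^{-2}$, we conclude from (8) and (25) that
$$\bar G(s)\,|\rho(s')-\rho(s)|\lesssim\eta(s)\bar F(s-10)+e^{-ck(s)}.\tag{27}$$

**Step 3: iteration.** Suppose $t\ge d$. Let $t_0=d$ and $t_{j+1}=t_j+10\sigma(t_j)$. We claim that, for an absolute constant $K$ and all $j$ with $t_j\le t$,
$$\bar F(t_j-10)\le K\bar F(t_j),\qquad\rho(t_j)\ge2^{-j-1}.\tag{28}$$
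By (23) and Lemma 8, $\rho(d)=1+O(\eta(d))$. This gives (28) for $j=0$.

Assume (28) at $j$. We have $\bar G(t_j)\ge c^{j+1}$ by (25), and $b(t_j)\ge j+1$. Thus $\bar F(t_j)\ge e^{-Cb(t_j)}$. If the constant $c$ in Theorem 2 is small enough, then
$$e^{-ck(t_j)}/\bar F(t_j)\lesssim k(t_j)^{-2}\le\gamma\sqrt{t_j}.$$
Dividing (27) by $\bar F(t_j)$ now gives
$$|\rho(s')/\rho(t_j)-1|\le CK\eta(t_j)\le\tfrac12\qquad(t_j\le s'\le t_{j+1}).\tag{29}$$
Since $t_{j+1}-10\ge t_j$, we get $\rho(t_{j+1}-10)\le3\rho(t_{j+1})$. This proves (28) at $j+1$, provided $K$ was chosen large enough in terms of (25).

Put $x_j=\sqrt{t_j}-\sqrt d$. Then $b(t_j)\asymp\sqrt{t_j}(1+x_j)$, so $x_{j+1}-x_j\asymp(1+x_j)^{-1}$. It follows that $(1+x_j)^2\asymp j+1$. Multiplying the ratios in (29), we obtain
$$|\log\rho(t)|\lesssim\sum_{j:\,t_j\le t}\Big(\gamma\sqrt t+\frac\lambda{\sqrt{d(j+1)}}\Big)\lesssim\gamma(1+x)^2(\sqrt d+x)+\frac{(1+x)\lambda}{\sqrt d}.$$
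For $t\le d$, the final bound follows from the bound on $\kappa$ and $\bar G(d)\ge c$.

It remains to apply (24). We have $\bar F(t)\ge e^{-C(t\vee d)}$, so $\omega\lesssim\gamma\bar F(t)$. Since $M_+$ decreases, (21) gives
$$\log\frac{\bar G(t/(1+3\gamma))}{\bar G(t)}\lesssim\frac{\gamma}{M_+(t\vee d)}\lesssim\gamma(1+x)(\sqrt d+x).$$
This proves Theorem 2. ∎

**Proof of Corollary 4.** On $\mathcal G_n$ we have $A_n\succ0$ and $U^2<n$, so the sample covariance is nonsingular. There $\hat p=\bar F_0(U^2)$, where $\bar F_0$ is the tail of $U^2$ for Gaussian data. Gaussian data have $L\le2$ and $\lambda=0$. The first claim follows by applying Theorem 1 to both laws.

For the second claim, use the Gaussian concentration bound $\bar G((\sqrt d+x)^2)\le e^{-x^2/2}$. With Theorem 2 for Gaussian data, it shows that the critical value $\bar F_0^{-1}(\alpha)$ is at most $(\sqrt d+3\sqrt\ell)^2$. Apply Theorem 2 to both laws at this critical value. The error $\omega$ is absorbed as above. ∎

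## 7. Proof of Theorem 5

The upper bound in (a) and sufficiency in (b) follow from Theorems 1 and 2 and Proposition 3. The converses use two examples.

### Example A: symmetric outliers

Fix $d\le t\le n$ and $0<N\le n$. Let $\mathcal I$ contain each index independently with probability $N/n$. Let the $Y_i$ be independent standard normal vectors. Set $X_i=\sqrt{n/t}\,Y_i$ for $i\in\mathcal I$, and $X_i=Y_i$ otherwise. Rescaling to identity covariance does not change $U^2$, and gives
$$\lambda=0,\qquad L\le2(1+N\sqrt n\,t^{-3/2}).$$

Let $0<\theta<1/2$ and $\theta'=2\theta/(1-2\theta)$. Let $V\sim N(0,I_n)$ be independent of the data. By symmetry, $U^2$ has the law of $|H\varepsilon|^2$ for independent random signs $\varepsilon$. Gaussian linearization, followed by a change of variance, gives
$$\mathbb Ee^{\theta U^2}=\mathbb E\prod_i\cosh\big(\sqrt{2\theta}\,(HV)_i\big)=(1-2\theta)^{-d/2}\,\mathbb Ee^{-\Psi},\tag{30}$$
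where
$$\Psi=\sum_i\varphi\big(\sqrt{\theta'}(HV)_i\big),\qquad\varphi(y)=\frac{y^2}2-\log\cosh y\gtrsim\frac{y^4}{1+y^2}.$$

Condition on $\mathcal I$ with $1\le|\mathcal I|\le2t$. The standard bound on Gaussian matrix norms gives $\mathbb E\|A_n\|\le C$, and $H_{ii}\ge|X_i|^2/(n\|A_n\|)$. A nonnegative Gaussian quadratic form exceeds $c$ times its mean with probability at least $0.99$.

Apply this last fact to $\sum_{\mathcal I}|X_i|^2$, and then, given the data, to $\sum_{\mathcal I}(HV)_i^2$. It follows that $\sum_{\mathcal I}(HV)_i^2\ge c|\mathcal I|d/t$ with probability at least $0.9$. Jensen's inequality for $s^2/(1+s)$ then gives, when $\theta'd\le t$,
$$\mathbb P\big\{\Psi\ge c|\mathcal I|(\theta'd/t)^2\ \big|\ \mathcal I\big\}\ge0.9.\tag{31}$$

### Example B: leverage correlated with one coordinate

Let $X=(\zeta,\sqrt2\,1\{\zeta=1\}Y)$, where $\zeta$ is a random sign and $Y\sim N(0,I_{d-1})$ is independent of it. This vector is centered, isotropic and uniformly sub-Gaussian, so $L\le C$.

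Let $N_\pm$ count the two signs in the sample. Let $H'$ be the projection built from the last $d-1$ coordinates, and put $W'=\mathbf 1^\top H'\mathbf 1$. Given the signs, $W'$ is the statistic $U^2$ of a Gaussian sample of size $N_+$ in dimension $d-1$.

The matrix $H-H'$ is a projection of rank at most one. So $\sum_iH_{ii}\zeta_i\ge\min(d-1,N_+)-1$, and hence
$$\lambda\gtrsim d^2/n\qquad(6\le d\le n/2).\tag{32}$$
Least squares gives $n-U^2=\min_v\{N_-(1+v)^2+(N_+-W')(1-v)^2\}$. That is, when $W'<n$,
$$U^2=W'+\frac{(W'-N_++N_-)^2}{n-W'}.\tag{33}$$

### Proof of (a)

Put $\eta=\sqrt{d/n}$. By (32) and Theorem 1, $\sup\mathcal K\ge c\min(1,d^{3/2}/n)-C\eta$. It therefore suffices to show that $\sup\mathcal K\gtrsim\eta$.

Take Example A with $t=d$, $N=\eta d$ and $\theta=1/(8\sqrt d)$. Then $L\le4$. With probability at least $c\min(1,N)$ we have $\max(1,N/2)\le|\mathcal I|\le2d$. So (31) gives $\mathbb Ee^{-\Psi}\le1-c\eta$. By (30),
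$$c\eta\le\int_0^\infty\theta e^{\theta(s-d)}\{\bar G(s)-\mathbb P(U^2\ge s)\}\,ds.$$

For $s=(\sqrt d+x)^2$ with $x\ge0$, the expression in braces is at most $C\eta(1+x)^3e^{-x^2/2}$. This follows from Theorem 2 within its range and is trivial outside it. Also $\theta(s-d)\le x/4+x^2/8$ and $\theta\,ds\le(1+x)\,dx$.

Hence the range $x\ge K$ contributes at most $c\eta/2$, for a large absolute $K$. The remaining range contributes at most $C\mathcal K$. Thus $\mathcal K\gtrsim\eta$.

### Necessity in (b)

Write $x=x_n$ and $t=(\sqrt d+x)^2$. Put $\Delta_1=x^2\sqrt{t/n}$ and $\Delta_2=xd^{3/2}/n$. The stated condition on $x_n$ is equivalent to $\Delta_1+\Delta_2\to0$. If it fails, one of the following cases holds along a subsequence, for some $0<\delta\le1$.

*Case 1: $\Delta_1\ge\delta$.* Since $d=o(n)$, we may decrease $x$ until $\Delta_1=\delta$. Then $x\to\infty$ and $t=o(n)$.

Take Example A with $N=Kt/x^2$ and $1-2\theta=d/t$. Then $L\le2(1+K/\delta)$, $K\le N=o(t)$, and $x/\sqrt t\le\theta'd/t\le1$. For a large fixed $K$, (31) and Chebyshev's inequality for $|\mathcal I|$ give
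$$\mathbb Ee^{-\Psi}\le0.1+4/K+e^{-cK}\le1/4.$$
If the tail ratio converged to one uniformly on $[0,t]$, we would have
$$\mathbb Ee^{\theta U^2}\ge(1-o(1))\,\mathbb Ee^{\theta\min(\chi_d^2,t)}\ge(1-o(1))(1-2\theta)^{-d/2}G(d).$$
Since $G(d)\ge1/2$, this contradicts (30).

*Case 2: $\Delta_1\to0$ and $\Delta_2\ge\delta$.* Then $d/(x\sqrt n)\ge\Delta_2/\Delta_1\to\infty$. So $d/\sqrt n\to\infty$ and $x=o(\sqrt d)$.

Take Example B and put $s=t-\delta\sqrt d/(4x)$. Then $s\ge d+x\sqrt d$ and $t-s\le d^2/(4n)$. The event $|N_+-N_-|\le d/2$ has probability tending to one. On it, (33) shows that $W'\ge s$ implies $U^2\ge t$. Theorem 2 for Gaussian data, applied given the signs, yields
$$\mathbb P(U^2\ge t)\ge(1-o(1))\,\mathbb P(\chi_{d-1}^2\ge s).$$

By (21), $g/\bar G\asymp x/\sqrt d=o(1)$ on $[s,t]$. Consequently
$$\mathbb P(\chi_{d-1}^2\ge s)\ge\mathbb P(\chi_{d-2}^2\ge s)=\bar G(s)-2g(s)\ge(1-o(1))\,e^{c\delta}\,\bar G(t).$$
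The tail ratio at $t$ is therefore bounded away from one. ∎
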